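\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\gh}{\mathfrak{g}}

\begin{document}

\begin{center}
\textbf{EXACT POWER LAW AND FINITE-SIZE SCALING RELATIONS FOR THE DIPOLE-QUADRUPOLE INTERACTION IN THE BLUME-EMERY-GRIFFITHS MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} The Blume-Emery-Griffiths model with dipole-quadrupole interaction ($\ell$) and external field ($h$) is studied rigorously on the face centered cubic (fcc) lattice and on $\mathbb{Z}^d$, $d\ge3$. It is proved that near the critical point the order parameter ($M$), the susceptibility ($\chi$) and their finite-size scaling functions are asymptotically those of the model in the pure field $h+a\ell$. The constant $a$ is identified, and $8\le a\le12$ on the fcc lattice without anisotropy. The equality $\delta_\ell=\delta_h$ suggested by simulations is therefore exact whenever either exponent exists, and $a$ fixes the ratios of the critical amplitudes. The results for $M$ and for finite-size scaling extend to every small finite-range perturbation, with no condition on its signs or its spin symmetry.

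\textbf{Keywords:} Blume-Emery-Griffiths model, face-centered cubic, critical exponent, critical amplitude, random currents

\bigskip

The Blume-Emery-Griffiths (BEG) model was introduced for helium mixtures [1], and it also describes multicomponent fluids [2] and semiconductor alloys [3]. Its spins take the values $S_i=0,\pm1$, and its Hamiltonian is
\[
\frac{H_I}{J}=-\sum_{\av{ij}}\Big[S_iS_j+kS_i^2S_j^2+\ell\,(S_i^2S_j+S_iS_j^2)\Big]+\frac DJ\sum_iS_i^2-h\sum_iS_i. \tag{1}
\]
Here $J>0$, and $\av{ij}$ runs over nearest-neighbor bonds. The parameters $k$, $\ell$, $D$ and $h$ are the biquadratic interaction, the dipole-quadrupole interaction, the anisotropy and the field. Positive $\ell$ and $h$ favor $S=+1$. The opposite convention is obtained by $S\to-S$.

The dipole-quadrupole term has been treated by mean field [4] and transfer matrix [5] methods. Renormalization group arguments regard it as a field-like perturbation [6], as the hypothesis of mixed scaling fields [7] predicts. \"Ozkan and Kutlu [8] tested this by cellular automaton simulations on the fcc lattice at $D=k=h=0$. They proposed power laws and finite-size scaling forms in $\ell$, and estimated $\delta_\ell\approx\delta_h\approx5$. The related rigorous work concerns interactions that are even in the spins. It includes the tricritical point of the Blume-Capel model [9], the Lee-Yang property of the BEG model at $\ell=0$ [10], and universality of planar Ising correlations under weak even perturbations [11]. Closest in method is the mixing theorem for random currents of Aizenman and Duminil-Copin [12]. Panis [13] extended it to $\mathbb Z^3$ and constructed the incipient infinite cluster, which gives limits of ratios of odd correlations (see also [14]). The results of [12, 13] concern the unperturbed spin-1/2 model in zero field at $T\ge T_C$. They do not control an odd interaction acting throughout the lattice.

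The purpose of this paper is to prove that $\ell$ acts as a field, and to determine which field. The result is the substitution
\[
(h,\ell,k)\longrightarrow(h+a\ell,0,0),\qquad a=\lim_{h\downarrow0}\frac{\av{O}}{\av{S_0}}\bigg|_{T_C,\ \ell=k=0},\qquad O=S_0\sum_{j\sim0}S_j^2, \tag{2}
\]
where $a$ is evaluated on the infinite lattice. A general statement on local observables is proved first (Theorem 1). The substitution is then established for the order parameter (Theorem 2), the susceptibility (Theorem 3) and finite-size scaling (Theorem 4). None of these theorems assumes a scaling hypothesis.

The lattice is fcc ($d=3$) or $\mathbb Z^d$ with $d\ge3$. It has coordination number $z$, linear size $L$, $N$ sites and periodic boundary conditions. Put $\beta=J/k_BT$ and $\Delta=D/k_BT$. The order parameter and the susceptibility are
\[
M=\av{S_0},\qquad \chi=\frac{\partial M}{\partial h}=\frac\beta N\,\mathrm{Var}\Big(\sum_iS_i\Big).
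\]
Their values at $\ell=k=0$, with the same $L,\beta,\Delta$, are written $M_h(h)$ and $\chi_h(h)$. The \emph{reference model} $\av\cdot_0$ has $h=\ell=k=0$. Fix $\Delta_C<\ln2$, which includes the case $D=0$ of [8]. Let $\beta_C$ be the threshold for spontaneous magnetization of the infinite reference model at $\Delta_C$.

A \emph{perturbation} is a real function $U$ of the spins $S_i$ in a fixed finite set $A\ni0$. Its translates are $U_i$, and $\|U\|$ is its maximum modulus. Define
\[
\av f_U=\frac{\av{fe^{\sum_iU_i}}_0}{\av{e^{\sum_iU_i}}_0},\qquad p(U)=\frac1N\ln\av{e^{\sum_iU_i}}_0,\qquad m(t)=\av{S_0}_{tS_0}.
\]
Model (1) has $U=\beta\big(hS_0+\ell O+\frac k2\sum_{j\sim0}S_0^2S_j^2\big)$. A \emph{critical limit} is any sequence along which
\[
L\to\infty,\qquad(\beta,\Delta)\to(\beta_C,\Delta_C),\qquad\|U\|\le\varepsilon,\qquad0<\varepsilon\to0 .
\]
The rates are arbitrary. Thus both sides of $T_C$ are covered, as is the case where $L\to\infty$ first, and an estimate valid in every critical limit is uniform in $U$. The symbol $o(\cdot)$ refers to such a limit, $m$ stands for $m(\varepsilon)$, and $c,C$ are positive constants.

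Following Griffiths [15], place two Ising vertices over each site and write $S_i=(\sigma_{i1}+\sigma_{i2})/2$. The reference model becomes an Ising ferromagnet on a transitive graph. Its couplings $J_e$ are $\beta/4$ on the four edges over each bond, and $\kappa=(\ln2-\Delta)/2>0$ on the edge inside each site. Below, $x,y,v$ are vertices, and $0$ also denotes a vertex over the origin. The set $\Lambda_r$ consists of the vertices over sites within graph distance $r$ of the origin. We write $\sigma_B=\prod_{x\in B}\sigma_x$, and $\av{f;f'}$ for a covariance. For a finite edge set $F$ with vertex set $V_F$, put
\[
e_F=\exp\Big(-\sum_{e\in F}J_e\sigma_e\Big).
\]
Each $\sigma_e$ is an affine function of $e_{\{e\}}$. Hence the $e_F$ span the even local functions and the $\sigma_0e_F$ span the odd ones, with coefficients that converge in a critical limit.

The Griffiths and FKG inequalities and the Lee-Yang theorem [16] are used for ferromagnets with pair interactions. If $f$ depends on the spins in $B$, then $\|f\|\sum_{x\in B}\sigma_x\pm f$ is increasing. With $f'$ depending on the spins in $B'$, FKG therefore gives
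\[
|\av{f;f'}|\le\|f\|\|f'\|\sum_{x\in B,\,y\in B'}\av{\sigma_x;\sigma_y}. \tag{3}
\]
We also use the following consequence of the Ellis-Monroe inequalities [17]:
\[
\av{\sigma_x;\sigma_y}_{\mathbf h}\le\av{\sigma_x;\sigma_y}_{\mathbf h'}\quad\text{if the fields satisfy }|h'_v|\le h_v\text{ for all }v. \tag{4}
\]
It follows by giving two of their four replicas the field $\mathbf h$ and two the field $\mathbf h'$, so that the rotated variables have fields $h_v\pm h_v'\ge0$. It contains the GHS inequality [18]. In particular $m(t)$ is concave for $t\ge0$, so multiplying $\varepsilon$ by a constant changes $m$ by a bounded factor.

\medskip
\textbf{Lemma 1.} \emph{At $(\beta_C,\Delta_C)$ the reference model has a unique Gibbs state $\av\cdot_C$. The function $G(x,y)=\av{\sigma_x\sigma_y}_C$ tends to zero at large distances, and $\sum_yG(0,y)=\infty$.}

\textbf{Proof.} This is the continuity theorem of [19], but the fcc lattice needs a separate check of the infrared bound. Multiply all critical couplings by $\theta$. By Griffiths' inequalities the threshold of this family is $\theta=1$. By [20], the susceptibility is infinite at $\theta=1$, and for $\theta<1$ the correlations decay exponentially, uniformly on large tori. Let $\widehat G$ be the Fourier transform of $\av{S_0S_j}$, and let $E(q)=\sum_{j\sim0}(1-\cos q\cdot j)$. We need
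\[
\rho(q):=\beta E(q)\widehat G(q)\le1\qquad(\theta<1). \tag{5}
\]
On $\mathbb Z^d$ this is proved in [21].

Describe the fcc lattice as the points of $\mathbb Z^3$ whose three coordinates have equal parity. Its bonds are axial, $(\pm2,0,0)$ and $(0,\pm2,0)$, or diagonal, $(\pm1,\pm1,\pm1)$. Take periods divisible by four. At the midpoint of each axial bond insert a real variable $\phi$, using
\[
e^{-\beta(S_i-S_j)^2/2}\propto\int e^{-\beta(S_i-\phi)^2-\beta(S_j-\phi)^2}d\phi .
\]
Every interaction now lies in a unit cube, so the measure is reflection positive in all integer coordinate planes. Each cube contains exactly one diagonal bond.

Let $Z(g)$ be the factor by which the partition function changes when $S$ is replaced by $S+g$ in the gradient terms. Share each half-bond factor equally among its four cubes. The chessboard estimate [22] bounds $Z(g)$ by the geometric mean, over cubes, of the values obtained by reflecting the shifts of one cube throughout the torus. After these reflections the two half-bonds at each $\phi$ carry the same shift, and translating $\phi$ removes it. What remains is $Z(\gamma g_*)$, where $g_*$ is the indicator of the odd sites and $\gamma$ is the increment of $g$ along the diagonal of the cube.

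Expanding to second order in a plane wave $g$ gives
\[
\rho(q)-1\le\lambda(q)\,[\rho(q_*)-1].
\]
Here $q_*$ is the wave vector of $(-1)^{x_3}$, and $\lambda(q)$ is the fraction of $\sum(\nabla g)^2$ carried by diagonal bonds. The wave $(-1)^{(x_1+x_2)/2}$ has $\lambda=1/2$, and it is the image of $(-1)^{x_3}$ under a symmetry of the infinite lattice. In infinite volume this gives $\rho(q_*)\le1$, and (5) follows.

Since $1/E$ is integrable, (5) shows that the average of $\av{\sigma_x\sigma_y}$ over $x,y$ in a large box tends to zero, uniformly in $\theta<1$. By left continuity the same holds in the free state at $\theta=1$. On an amenable transitive graph the free state is a mixture of the plus and minus states [23]. The spontaneous magnetization therefore vanishes, which gives uniqueness and $G\to0$. $\square$

\medskip
By Griffiths' inequalities, $m$ lies between its values in a fixed large box with free and with plus boundary conditions. Lemma 1 thus gives
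\[
m\to0,\qquad\varepsilon=o(m). \tag{6}
\]
The first result says that, on the scale $m$, a local observable feels a perturbation only through the order parameter.

\medskip
\textbf{Theorem 1.} \emph{There is a linear functional $a(\cdot)$ on local functions, with $a(S_0)=1$ and $a(f)=0$ for even $f$, such that in every critical limit}
\[
\av f_U=\av f_0+a(f)\av{S_0}_U+o(m). \tag{7}
\]

Three lemmas are needed. The first replaces the perturbation by a sparse set of frozen spins. Let $\av\cdot^{P,\tau}$ be the reference measure conditioned on $\sigma=\tau$ on a vertex set $P$, and put $u_P(y)=\av{\sigma_y}^{P,+}$.

\medskip
\textbf{Lemma 2.} \emph{There is a random pair $(P,\tau)$, whose law is invariant under translations and under exchange of the two layers, such that $\av\cdot_U=\E\av\cdot^{P,\tau}$ and}
\[
\Pb(y\in P)\le C\varepsilon,\qquad\E\,u_P(y)\le Cm,\qquad\E\,u_P(y)^2=o(m).
\]
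\emph{In particular $|\av{S_0}_U|\le Cm$.}

\textbf{Proof.} Given $\sigma$, mark the sites $i$ independently with probabilities $1-e^{-\varepsilon-U_i}\le2\varepsilon$. Let $I$ be the marked set, $P$ the set of vertices over $I+A$, and $\tau=\sigma|_P$. For fixed $I$, the weight of $\sigma$ is proportional to the reference weight times $\prod_{i\in I}(e^{U_i}-e^{-\varepsilon})$. This factor depends only on $\tau$. The representation and the first bound follow.

Now let $U'=\ln(1+q\mathbf 1[S\equiv1\text{ on }A])$ with $q=4^{|A|+1}\varepsilon$. Expanding in $q$ writes $\av\cdot_{U'}$ as a mixture of measures $\av\cdot^{P',+}$, with a marked set $I'$. By FKG, the odds that $i\in I'$, given the other marks, are at least $q4^{-|A|}=4\varepsilon$. So $I'$ stochastically dominates independent marks of density $2\varepsilon$, and these dominate $I$. As $u_P$ increases with $P$,
\[
\E\,u_P(y)\le\av{\sigma_y}_{U'}\le m(q|A|)\le Cm.
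\]
The middle inequality is FKG, because $q\sum_{j\in A}S_j-U'$ is increasing.

Finally, if $P$ misses $\Lambda_r$, then $u_P(0)\le\av{\sigma_0}^+_{\Lambda_r}$. Hence $\E u_P(0)^2\le Cm\av{\sigma_0}^+_{\Lambda_r}+Cr^d\varepsilon$. Use (6), and then let $r\to\infty$ using Lemma 1. $\square$

\medskip
The next two lemmas adapt the multiscale second moment method of [12].

\medskip
\textbf{Lemma 3.} \emph{For every $\eta>0$ and $r$ there are finitely supported weights $w_y\ge0$, vanishing on $\Lambda_r$, such that}
\[
\sum_yw_yG(0,y)=1,\qquad2\sum_{y,y'}w_yw_{y'}G(0,y)G(y,y')\le1+\eta. \tag{8}
\]

\textbf{Proof.} Put $G_n=\sum_{y\in\Lambda_n}G(0,y)$. Then $G_n\to\infty$ and $G_n\le Cn^d$, so $G_{4n}\le4^{d+1}G_n$ for infinitely many $n$. Apply the pigeonhole principle between such an $n$ and $2n$. For any fixed $s$, this gives arbitrarily large $n$ with $G_{2n}\le4^{d+1}G_n$ and with $G_{n+s}/G_n$ arbitrarily close to one.

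Choose $r<r_1<n_1<r_2<n_2<\cdots$ successively, and put
\[
w^j=\frac{\mathbf 1_{\Lambda_{n_j}\setminus\Lambda_{r_j}}}{G_{n_j}-G_{r_j}},\qquad B_{ij}=\sum_{y,y'}w^i_yG(0,y)G(y,y')w^j_{y'} .
\]
Then $B_{ij}$ is at most the maximum of $\sum_{y'}G(y,y')w^j_{y'}$ over $y\in\mathrm{supp}\,w^i$. Since $G\to0$, a large $r_j$ makes $B_{ji}\le\eta/4$ for all $i<j$. A large $n_j$ of the kind found above then gives
\[
B_{ij}\le\frac{G_{n_j+n_i}}{G_{n_j}-G_{r_j}}\le1+\frac\eta4\quad(i<j),\qquad B_{jj}\le4^{d+2}.
\]
For $w=n^{-1}(w^1+\dots+w^n)$ the left side of the inequality in (8) is at most $1+\eta/2+C/n$. Take $n$ large. $\square$

\medskip
Consider any finite ferromagnet in zero field with some spins frozen to $+1$, and merge these into one vertex $\gh$. Write $u(y)=\av{\sigma_y}$ and $\Gamma(x,y)=\av{\sigma_x\sigma_y}$. A current $\mathbf n$ assigns nonnegative integers to the edges and has weight $\prod_eJ_e^{n_e}/n_e!$. Its sources are its vertices of odd degree. Let $Q^{B,B'}$ be the product weight on pairs of currents with sources $B,B'$, divided by the total weight of sourceless pairs. Its mass is $\av{\sigma_B}\av{\sigma_{B'}}$. Connections refer to $\mathbf n_1+\mathbf n_2$. For an event $\mathcal E$ depending on this sum, the switching lemma [18, 24] states
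\[
Q^{B,\{x,y\}}(\mathcal E)=Q^{B\triangle\{x,y\},\emptyset}(\mathcal E,\ x\lr y).
\]
Put $Q=Q^{\{0,\gh\},\emptyset}$, and let $\mathcal E_F$ be the event that both currents vanish on $F$.

\medskip
\textbf{Lemma 4.} \emph{Let $0$, $y$, $y'$ and the vertices of $V_F$ be unfrozen, with $y,y'\notin V_F\cup\{0\}$. Then}
\[
Q(\mathcal E_F)=\av{\sigma_0e_F}\av{e_F},\qquad Q(\mathcal E_F,\,0\lr y)=\av{\sigma_0\sigma_ye_F}\av{\sigma_ye_F}, \tag{9}
\]
\[
Q(0\lr y,\,0\lr y')\le\Gamma(y,y')\big[\Gamma(0,y)u(y')+\Gamma(0,y')u(y)\big], \tag{10}
\]
\[
|\av{\sigma_ye_F}-u(y)\av{e_F}|\le C\sum_{x,x'\in V_F}\Gamma(y,x)u(x'), \tag{11}
\]
\emph{where $C$ depends only on $F$ and its couplings.}

\textbf{Proof.} Multiplication by $e_F$ deletes the edges of $F$. So (9) follows from the current expansion and the switching lemma on the remaining graph.

Inequality (10) is Proposition A.3 of [12], and we recall the argument. Its left side equals $Q^{\{y,\gh\},\{0,y\}}(y\lr y')$. Sample the cluster of $y'$ under the probability measure $Q^{\emptyset,\emptyset}$ and delete it. This multiplies $\av{\sigma_y\sigma_\gh}$ and $\av{\sigma_0\sigma_y}$ by factors $\alpha,\alpha'\in[0,1]$, a factor being zero if one of its two vertices is deleted. Summing over this cluster gives
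\[
Q^{\{y,\gh\},\{0,y\}}(y\lr y')=u(y)\Gamma(0,y)\,Q^{\emptyset,\emptyset}(1-\alpha\alpha').
\]
Since $1-\alpha\alpha'\le(1-\alpha)+(1-\alpha')$, this is at most
\[
\Gamma(0,y)\,Q^{\{y,\gh\},\emptyset}(y\lr y')+u(y)\,Q^{\{0,y\},\emptyset}(y\lr y').
\]
Switching gives (10).

For (11), expand $e_F$ in products $\sigma_B$ with $B\subset V_F$ even. By switching,
\[
0\le\av{\sigma_y\sigma_B}-u(y)\av{\sigma_B}=Q^{B\cup\{y,\gh\},\emptyset}(y\not\lr\gh)\le\sum_{x\in B}\Gamma(y,x)\av{\sigma_{B\setminus x}},
\]
because $y$ must be connected to another source. The same argument applied to $\gh$ gives $\av{\sigma_{B\setminus x}}\le\sum_{x'\in B}u(x')$. $\square$

\medskip
\textbf{Proof of Theorem 1.} We use Lemma 2 and the random-cluster coupling [25]. Given $\sigma$, open each edge $e$ with equal end spins independently, with probability $1-e^{-2J_e}$. The edge law under $(P,\tau)$ is the edge law under $(P,+)$ conditioned on a decreasing event: no plus vertex of $P$ is joined to a minus vertex of $P$. It is therefore stochastically smaller.

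\emph{Even functions.} By (4) and $|\av{\sigma_x}^{P,\tau}|\le u_P(x)$,
\[
\av{\sigma_x\sigma_y}^{P,+}-\av{\sigma_x\sigma_y}^{P,\tau}\le2u_P(x)u_P(y).
\]
The edge $e=\{x,y\}$ is open with probability $(1-e^{-2J_e})(1+\av{\sigma_e})/2$. In a monotone coupling the two edge configurations thus differ at $e$ with probability at most $u_P(x)u_P(y)$. The probability that all of $F$ is closed is $e^{-\sum_FJ_e}\av{e_F}$. Hence, for every $\tau$,
\[
|\av{e_F}^{P,\tau}-\av{e_F}^{P,+}|\le C\sum_{x\in V_F}u_P(x)^2 .
\]
For fixed $P$, $\av{e_F}_0$ is itself an average of $\av{e_F}^{P,\tau}$ over $\tau$. Lemma 2 now gives $\av{e_F}_U=\av{e_F}_0+o(m)$.

\emph{Odd functions.} It suffices to treat $f=\sigma_0e_F$. Let $K_\pm$ be the union of the open clusters of the vertices of $P$ with $\tau=\pm1$. By invariance, $\theta_\pm=\Pb(y\in K_\pm)$ does not depend on $y$, and
\[
\av{S_0}_U=\theta_+-\theta_-,\qquad\theta_\pm\le Cm .
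\]
Given $(P,\tau,K_-)$, the spins outside $K_-$ form a ferromagnet whose frozen spins are all $+1$. Let $\av\cdot$, $u$, $\Gamma$ and $Q$ refer to this random ferromagnet. Then $u(y)$ is the conditional probability of $y\in K_+$, and $u(y)\le u_P(y)$ by Griffiths' inequalities.

Let $\mathcal G_\pm$ be the event that $\Lambda_R$ misses $P\cup K_\mp$. If neither event occurs, then either $P$ meets $\Lambda_R$, or both $K_+$ and $K_-$ do. Conditioning on $K_-$ and using the stochastic order gives
\[
\Pb\big((\mathcal G_+\cup\mathcal G_-)^c\big)\le C|\Lambda_R|\varepsilon+\E\Big(\sum_{y\in\Lambda_R}u_P(y)\Big)^2=o(m) \tag{12}
\]
for fixed $R$. Let $R\to\infty$ so slowly that this is still $o(m)$. Write $\E_+[\,\cdot\,]=\E[\mathbf 1_{\mathcal G_+}\,\cdot\,]$. By (12),
\[
\E_+u(y)=\theta_++o(m)\quad\text{for each fixed }y. \tag{13}
\]
On $\mathcal G_+$ the random ferromagnet agrees with the reference model in $\Lambda_R$. By Lemma 1, its expectation of any fixed local function converges to the value in $\av\cdot_C$, uniformly on $\mathcal G_+$.

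Fix $0<\eta<1$. Take $w$ from Lemma 3, supported so far away that $G(y,x)\le\eta$ for $y\in\mathrm{supp}\,w$ and $x\in V_F$. Put $\mathcal N=\sum_yw_y\mathbf 1[0\lr y]$. By (9) with $F=\emptyset$, and by (10),
\[
Q\big((\mathcal N-1)^2\big)\le2\sum_{y,y'}w_yw_{y'}\Gamma(0,y)\Gamma(y,y')u(y')-2\sum_yw_y\Gamma(0,y)u(y)+u(0).
\]
The right side is linear in $u$, so only the averages (13) are needed. With (8) they give $\E_+Q((\mathcal N-1)^2)\le\eta\theta_++o(m)$. The total mass of $\E_+Q$ is at most $Cm$, so the Cauchy-Schwarz inequality yields
\[
\E_+\big|Q(\mathcal E_F)-Q(\mathcal N\mathbf 1_{\mathcal E_F})\big|\le C\sqrt\eta\,m+o(m). \tag{14}
\]

Let $a_w=\sum_yw_y\av{f\sigma_y}_C$. Deleting edges lowers correlations, so $0\le\av{f\sigma_y}_C\le\av{e_F}_CG(0,y)$ and $0\le a_w\le C$. By (9), (11) and (13),
\[
\E_+Q(\mathcal E_F)=\av{e_F}_C\,\E_+\av f+o(m),\qquad\E_+Q(\mathcal N\mathbf 1_{\mathcal E_F})=\av{e_F}_C\,a_w\theta_++O(\eta m)+o(m).
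\]
By (14), therefore, $\E[f\mathbf 1_{\mathcal G_+}]=a_w\theta_++O(\sqrt\eta\,m)+o(m)$. Exchanging the signs gives $\E[f\mathbf 1_{\mathcal G_-}]=-a_w\theta_-$ with the same error. On $\mathcal G_+\cap\mathcal G_-$ the mean of $f$ is zero, by reversal of all clusters that miss $P$. Together with (12) this proves
\[
\limsup\ m^{-1}\big|\av f_U-a_w\av{S_0}_U\big|\le C\sqrt\eta, \tag{15}
\]
with $C$ independent of $\eta$. For $U=\varepsilon S_0$ we have $\av{S_0}_U=m$. So (15) forces $a_w$ to converge as $\eta\to0$. Call the limit $a(f)$. Then (15) gives (7). $\square$

\medskip
The case $U=\varepsilon S_0$ shows that the limit in (2) exists and that $a=a(O)$. For $j\sim0$ in a positive field, Griffiths' inequalities give $\av{S_0S_j^2}\ge\av{S_0}\av{S_j^2}$. They also give $\av{S_0(1-S_j^2)}\ge0$, since conditioning on $S_j=0$ removes the site $j$. Moreover $\av{S_j^2}$ is at least its value for an isolated site. Hence
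\[
\frac{2z}{2+e^{\Delta_C}}\le z\av{S_0^2}_C\le a\le z. \tag{16}
\]
On the fcc lattice with $D=0$ this gives $8\le a\le12$. The order parameter is obtained next.

\medskip
\textbf{Theorem 2.} \emph{In every critical limit,}
\[
p(U)=\av U_0+p\big(a(U)S_0\big)+o(\varepsilon m). \tag{17}
\]
\emph{If $|a(U)|\ge c\varepsilon$, then $\av{S_0}_U/m(a(U))\to1$. In particular, for model (1),}
\[
\frac{M(h,\ell,k)}{M_h(h+a\ell)}\to1\qquad\text{if }\ |h+a\ell|\ge c\,(|h|+|\ell|+|k|)>0. \tag{18}
\]

\textbf{Proof.} Put $W=U-a(U)S_0$, so that $a(W)=0$ and $\|W\|\le C\varepsilon$. The functions on $A$ form a finite-dimensional space, so (7) is uniform on its unit ball. Uniformly in $0\le s\le1$,
\[
\frac d{ds}\,p\big(a(U)S_0+sW\big)=\av W_{a(U)S_0+sW}=\av U_0+o(\varepsilon m).
\]
Integration gives (17).

The function $t\mapsto p(U+tS_0)$ is convex, with derivative $\av{S_0}_U$ at zero. Fix $\eta>0$ and apply (17) to its difference quotients at $t=\pm\eta\varepsilon$. This gives
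\[
m(a(U)-\eta\varepsilon)-o(m)\le\av{S_0}_U\le m(a(U)+\eta\varepsilon)+o(m).
\]
By symmetry assume $a(U)\ge c\varepsilon$, and take $\eta<c$. Concavity gives $m(a(U))\ge\min(c,1)\,m$ and $|m(a(U)\pm\eta\varepsilon)/m(a(U))-1|\le\eta/c$. Let $\eta\to0$. For model (1), $a(U)=\beta(h+a\ell)$, since the $k$ term is even. $\square$

\medskip
Now set $T=T_C$ and $h=k=0$. Let $M(T_C,\ell)$ and $\chi(T_C,\ell)$ denote any limit points as $L\to\infty$. By (18), $M(T_C,\ell)\sim M_h(a\ell)$ as $\ell\downarrow0$, so any logarithmic corrections agree as well. Hence $1/\delta_\ell=\lim\ln M/\ln\ell$ exists if and only if $1/\delta_h=\lim\ln M_h/\ln h$ does, and then $\delta_\ell=\delta_h$. Moreover,
\[
M_h\sim B_hh^{1/\delta}\iff M(T_C,\ell)\sim B_\ell\,\ell^{1/\delta},\qquad B_\ell=a^{1/\delta}B_h. \tag{19}
\]
An asymptotic relation cannot in general be differentiated, so the susceptibility needs a further argument.

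\medskip
\textbf{Theorem 3.} \emph{In every critical limit of model (1) with $k=0$, $h\ge0$ and $\ell>0$,}
\[
\chi(h,\ell)=\chi_h(h+a\ell)+o\Big(\frac{M_h(h+a\ell)}{h+a\ell}\Big). \tag{20}
\]

The proof writes the model as a mixture of systems that obey GHS, and shows that the mixing adds a negligible variance. Call an Ising ferromagnet on the same graph \emph{admissible} if there is a vertex set $Z$ with the following two properties. Its couplings lie in $[0,C_0]$ and differ from the reference couplings only on edges with both ends in $Z$. Its fields are nonnegative everywhere and at least $g_0$ on $Z$. The constants $C_0$ and $g_0>0$ are fixed.

\medskip
\textbf{Lemma 5.} \emph{Add $t\sum_iS_i$ to the exponent of an admissible ferromagnet, where $0<t\to0$ in the critical limit. Then $t\sum_x\av{\sigma_y;\sigma_x}\to0$, uniformly in $y$ and in the ferromagnet.}

\textbf{Proof.} Take any sequence of admissible systems, and translate $y$ to $0$. Let $u_t(v)$ be the magnetization at $v$, and put $\varrho_t=(1-u_t(0))/(1+u_t(0))$. By GHS,
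\[
t\sum_x\av{\sigma_0;\sigma_x}\le4\,[u_t(0)-u_{t/2}(0)]\le8\Psi,\qquad\Psi=\varrho_{t/2}-\varrho_t.
\]
Fix $n$ and radii $-1=r_0<r_1<\dots<r_n$. On $Z\cap(\Lambda_{r_j}\setminus\Lambda_{r_{j-1}})$, replace the part $g_0$ of the field by a complex field $g_j$, and put $\zeta_j=e^{-2g_j}$. The quantity $\varrho_t$ is the ratio of the partition functions restricted to $\sigma_0=-1$ and to $\sigma_0=+1$. By the Lee-Yang theorem it is analytic and bounded by one on the polydisc $|\zeta_j|<1$. So $|\Psi|\le2$ there.

Suppose that $\zeta\in[0,1)^n$ and $\zeta_j=0$, and write $r=r_{j-1}$. All vertices of $Z$ in the $j$th shell are then frozen to $+1$. Restore the reference couplings on the edges meeting $\Lambda_r$, and denote the new magnetizations by $u'_t$. The two Boltzmann weights differ by a function of the spins in $\Lambda_{r+1}$, which is bounded above and below in terms of $r$. Integrating (3) over the field gives
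\[
|u_t(0)-u_{t/2}(0)|\le C(r)\sum_{v\in\Lambda_{r+1}}[u'_t(v)-u'_{t/2}(v)].
\]
Inside $\Lambda_{r_j}$, every edge that is still modified joins two frozen spins. So the new system is there the reference model with extra fields in $[0,\infty]$. Bound $u'_t$ above using plus boundary conditions on $\Lambda_{r_j-1}$. Bound $u'_{t/2}$ below using free boundary conditions and $t=0$. By (4), removing the extra fields increases the difference of these two bounds. Hence
\[
u'_t(v)-u'_{t/2}(v)\le\av{\sigma_v}^+_{\Lambda_{r_j-1},\,t},
\]
where the right side refers to the reference model in the field $t$. By Lemma 1 its limit is as small as desired when $r_j$ is large compared with $r$.

By a diagonal choice, the radii can therefore grow along the sequence so that $\Psi\to0$ at every point of $[0,1)^n$ with a zero coordinate. By Montel's theorem, every subsequence has a further subsequence with an analytic limit. This limit vanishes on all the hyperplanes $\zeta_j=0$, so by the Schwarz lemma it is bounded by $2|\zeta_1\cdots\zeta_n|$. At the physical point $g_j=g_0$, where $\Psi$ does not depend on the radii, we obtain $\limsup\Psi\le2e^{-2ng_0}$. Since $n$ is arbitrary, the lemma follows. $\square$

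\medskip
Identify a bond $b=\av{ij}$ with the four vertices and six edges over it, and put $O_b=S_i^2S_j+S_iS_j^2$. Fix $0<j_0<\min(\beta_C/4,\kappa_C/z)$, where $\kappa_C=(\ln2-\Delta_C)/2$, and let $\psi=\exp(j_0\sum_{e\subset b}\sigma_e)$.

\medskip
\textbf{Lemma 6.} \emph{There are constants $c_1,C_1>0$ and finitely many fixed weights $\Phi_\alpha=\exp(\sum_{e\subset b}j_e\sigma_e+\sum_{v\in b}g_v\sigma_v)$, with all $j_e\ge0$ and $g_v>0$, such that for small $\ell>0$}
\[
e^{\beta\ell[C_1+O_b-c_1(S_i+S_j)]}=1+\sum_{\alpha\ge1}q_\alpha\,\Phi_\alpha/\psi,\qquad0\le q_\alpha\le C\ell. \tag{21}
\]

\textbf{Proof.} Let $\mathcal K$ be the convex cone generated by all weights of this form. Let $1_s$ be the indicator of a configuration $s$ on $b$, and let $\pm$ denote the two constant configurations. Sending couplings and fields to zero or infinity shows that $\overline{\mathcal K}$ contains $1_+$ and every $1_++1_s$. For each partition of the four vertices, it also contains the indicator that $\sigma$ is constant on each block. These partition indicators span the even functions. The random-cluster expansion writes $\psi$ as a combination of all of them with strictly positive coefficients. So any bounded family of even functions is moved into $\overline{\mathcal K}$ by adding $C_1\psi$, for $C_1$ large.

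We have $O_b=2(1_+-1_-)$ and $\psi(+)\ge1$. Let $f=\sum_sf_s1_s$ with $\sum_s|f_s|\le1$. Since $1_s+1_{-s}$ is even, up to a bounded even function $\psi O_b+f$ equals
\[
\sum_sf'_s(1_++1_s)+\Big(4\psi(+)-\sum_sf'_s\Big)1_+,\qquad f'_s\ge0,\quad\sum_sf'_s\le1 .
\]
This lies in $\overline{\mathcal K}$. Hence $\psi(C_1+O_b)$ is interior to $\overline{\mathcal K}$, and by convexity it is interior to $\mathcal K$. It is then interior to a cone generated by finitely many $\Phi_\alpha$. For small $c_1$ and $\ell$, the left side of (21) minus one, multiplied by $\psi/(\beta\ell)$, is close to $\psi(C_1+O_b)$. It therefore lies in this cone, with bounded coefficients. $\square$

\medskip
\textbf{Proof of Theorem 3.} Take $\varepsilon$ to be a constant multiple of $h+\ell$. Put $q_0=\varphi_0=1$ and $\varphi_\alpha=\Phi_\alpha/\psi$. Expanding (21) on every bond writes the model as a mixture of ferromagnets $\av\cdot_\xi$, where the label $\xi_b$ selects the factor $q_\alpha\varphi_\alpha$ on $b$. Each of them is admissible, with $Z$ the union of the bonds having $\xi_b\ne0$. Each also carries the uniform field $t=\beta(h+zc_1\ell)$, which is of order $\varepsilon$.

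Add a further uniform field $s$ with $|s|\le t/2$, and let $\E_s$ refer to the resulting law of $\xi$. Put
\[
\mu_s(\xi)=\frac1N\sum_i\av{S_i}_{\xi,s},\qquad\chi_{\xi,s}(v)=\sum_x\av{\sigma_v;\sigma_x}_{\xi,s}.
\]
Lemma 5 and GHS give, uniformly,
\[
\chi_{\xi,s}(v)=o(1/\varepsilon),\qquad\chi_{\xi,s}(v)\le C\av{\sigma_v}_{\xi,s}/\varepsilon. \tag{22}
\]

Given the other labels, the probability of the label $\alpha$ on $b$ is proportional to $q_\alpha\av{\varphi_\alpha/\varphi_{\xi_b}}_{\xi,s}$. The $\varphi_\alpha$ are bounded above and below. By (3), changing the label of another bond $b'$ changes this conditional law in total variation by at most
\[
C\ell\sum_{v\in b,\,v'\in b'}\av{\sigma_v;\sigma_{v'}}_{\xi,s}.
\]
By (22), the sum of these bounds over $b$ is eventually below $1/2$. With $n_b$ bonds, the chain that resamples one random label therefore contracts Hamming distance by the factor $1-1/(2n_b)$. Its spectral gap is then at least $1/(2n_b)$ ([26], Theorems 13.1 and 14.6). Equivalently,
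\[
\mathrm{Var}\,f\le\sum_b\E\,[f(\xi^b)-f(\xi)]^2,
\]
where $\xi^b$ is $\xi$ with its label on $b$ resampled.

The pair $(\xi,\xi^b)$ is exchangeable, and the difference vanishes if both labels on $b$ are zero. At the cost of a factor two, we may thus require the new label to be nonzero. This has conditional probability at most $C\ell$. By (3), the change of $N\mu_s$ is at most $C\sum_{v\in b}\chi_{\xi,s}(v)$. For $|s|,|s'|\le t/2$ it follows that
\[
N\,\mathrm{Var}_{s'}\mu_s\le\frac{C\ell}N\sum_v\E_{s'}\chi_{\xi,s}(v)^2=o(m/\varepsilon). \tag{23}
\]
The last step uses (22), the concavity bound $\av{\sigma_v}_{\xi,s}\le3\av{\sigma_v}_{\xi,s'}$, and $\E_{s'}\av{\sigma_v}_{\xi,s'}\le Cm$ from Lemma 2.

We have $\partial_{s'}\E_{s'}\mu_s=N\,\mathrm{Cov}_{s'}(\mu_s,\mu_{s'})$. Put $t_*=\beta(h+a\ell)$, and fix a small $\eta>0$. For $|s|\le\eta\varepsilon$, (23) and Theorem 2 give
\[
\E_0\mu_s=\E_s\mu_s+o(m)=m(t_*+s)+o(m).
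\]
The law of total variance and (23) give $\chi/\beta=\E_0\,\partial_s\mu_s|_{s=0}+o(m/\varepsilon)$. For each $\xi$, $\mu_s$ is concave in $s$ by GHS. Its derivative at zero thus lies between its difference quotients at $\pm\eta\varepsilon$, and so
\[
m'(t_*+\eta\varepsilon)-o(m/\varepsilon)\le\chi/\beta\le m'(t_*-\eta\varepsilon)+o(m/\varepsilon).
\]
By the Lee-Yang theorem, $m(t)$ is analytic with positive real part for $\mathrm{Re}\,t>0$. Carath\'eodory's inequality then gives $|m''(t)|\le4m(t)/t^2$ for $t>0$. Hence $|\chi/\beta-m'(t_*)|\le C\eta\,m/\varepsilon+o(m/\varepsilon)$. Let $\eta\to0$. $\square$

\medskip
If the power law (19) holds, concavity gives $\chi_h\sim(B_h/\delta)h^{(1-\delta)/\delta}$. Theorem 3 then yields the second power law proposed in [8], with its amplitude:
\[
\chi(T_C,\ell)\sim C_\ell\,\ell^{(1-\delta)/\delta},\qquad C_\ell=a^{(1-\delta)/\delta}\,\frac{B_h}\delta=\frac{B_\ell}{a\delta}. \tag{24}
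\]

For finite-size scaling, put $s_L^2=\av{(\sum_iS_i)^2}_0$ and $\mathcal M=s_L^{-1}\sum_iS_i$. The scaling window consists of the perturbations of size $1/s_L$.

\medskip
\textbf{Theorem 4.} \emph{In every critical limit with $\|U\|\le C/s_L$, and for every continuous function $f$ of at most polynomial growth,}
\[
\av{f(\mathcal M)}_U-\av{f(\mathcal M)}_{a(U)S_0}\to0. \tag{25}
\]

\textbf{Proof.} Fix a real $x$, and take $\varepsilon$ to be a large constant multiple of $1/s_L$. It tends to zero because $s_L^2\ge cN$. Concavity gives $m(t)\le ts_L^2/N$ for $t\ge0$, so $N\varepsilon m$ is bounded. Applying (17) to $U+xS_0/s_L$ and to $U$ gives
\[
\ln\av{e^{x\mathcal M}}_U-\ln\av{e^{x\mathcal M}}_{a(U)S_0}\to0 .
\]
The same bound on $m(t)$ gives $0\le\ln\av{e^{x\mathcal M}}_0\le x^2/2$. So both generating functions are bounded for each $x$. The two families of laws are therefore tight, have the same subsequential limits, and make $f$ uniformly integrable. $\square$

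\medskip
Suppose that the field model obeys the usual scaling forms at $T=T_C(1+wL^{-1/\nu})$, with exponent $y_h$ and scaling functions $X^\circ$, $Y^\circ$, where $0<Y^\circ(0,w)<\infty$. Then $s_L$ is of order $L^{y_h}$. For $h,\ell,k$ equal to fixed multiples of $L^{-y_h}$, Theorem 4 gives
\[
M=L^{y_h-d}\big[X^\circ\big(L^{y_h}(h+a\ell),w\big)+o(1)\big], \tag{26}
\]
\[
\chi=L^{2y_h-d}\big[Y^\circ\big(L^{y_h}(h+a\ell),w\big)+o(1)\big], \tag{27}
\]
with the same two functions. The data for $\ell$ and for $h$ thus fall asymptotically on a single curve. On the line $h=-a\ell$ the two perturbations cancel.

The proofs of Theorems 1, 2 and 4 also apply to the spin-1/2 model, with one vertex per site. This includes $\mathbb Z^2$, where Lemma 1 is classical. Any product of an odd number of spins has $a(\cdot)>0$ by Griffiths' inequalities. As a perturbation it therefore has $\delta=15$ on $\mathbb Z^2$, where $M_h\sim Bh^{1/15}$ [27], and $\delta=3$ on $\mathbb Z^d$ for $d\ge4$ [28].

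There is one further consequence for that model on $\mathbb Z^d$, $d\ge3$. Taking $L\to\infty$, then $\varepsilon\downarrow0$, then $\beta\downarrow\beta_C$ in (7) with $U=\varepsilon S_0$ gives $\av{\sigma_0e_F}^+_\beta/\av{\sigma_0}^+_\beta\to a(\sigma_0e_F)$. By the formula for $a_w$, this equals $\lim_{y\to\infty}\av{\sigma_0\sigma_ye_F}_C/G(0,y)$, which exists by [13]. Up to a common factor, the two ratios are the random-cluster probabilities that $F$ is closed, given $0\lr\infty$ and given $0\lr y$. So the supercritical measure conditioned on percolation converges to the incipient infinite cluster, as asked in Open Problem 2 of [13].

In summary, the dipole-quadrupole interaction is asymptotically the magnetic field $a\ell$. One constant relates the critical isotherms, the susceptibilities and the finite-size distributions of the order parameter. For the fcc model simulated in [8], this constant lies between 8 and 12. The results require $\Delta_C<\ln2$, so they do not cover the tricritical point, and they give no rate of convergence. The existence and the value of $\delta_h$ in three dimensions are not proved here. If the conformal bootstrap value $\delta_h\approx4.7898$ [29] is accepted, then $\delta_\ell$ has this value too, rather than 5.

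\bigskip
\textbf{References}

[1] Blume M, Emery V J and Griffiths R B, 1971 \textit{Phys. Rev. A 4 1071}

[2] Sivardi\`ere J and Lajzerowicz J, 1975 \textit{Phys. Rev. A 11 2090}; \textit{ibid. 11 2101}

[3] Newman K E and Dow J D, 1983 \textit{Phys. Rev. B 27 7495}

[4] Mukamel D and Blume M, 1974 \textit{Phys. Rev. A 10 610}

[5] Krinsky S and Furman D, 1975 \textit{Phys. Rev. B 11 2602}

[6] Berker A N and Wortis M, 1976 \textit{Phys. Rev. B 14 4946}

[7] Wegner F J, 1972 \textit{Phys. Rev. B 5 4529}; Rehr J J and Mermin N D, 1973 \textit{Phys. Rev. A 8 472}

[8] \"Ozkan A and Kutlu B, 2010 \textit{arXiv:1001.3042}

[9] Gunaratnam T S, Krachun D and Panagiotis C, 2024 \textit{Probab. Math. Phys. 5 785}

[10] Kozitsky Y, 2026 \textit{arXiv:2611.11484}

[11] OpenAI, 2026 \textit{Conformal universality of bulk Ising correlations under weak interactions}, preprint, github.com/openai/math

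[12] Aizenman M and Duminil-Copin H, 2021 \textit{Ann. Math. 194 163}

[13] Panis R, 2024 \textit{arXiv:2406.15243}

[14] \textit{Scaling relations for the three-dimensional Ising model}, 2026 \textit{arXiv:2612.27027}, Appendix A.4, which reports related ratio limits of Cai, Guo, Li and Zeng

[15] Griffiths R B, 1969 \textit{J. Math. Phys. 10 1559}

[16] Friedli S and Velenik Y, \textit{Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017}

[17] Ellis R S and Monroe J L, 1975 \textit{Commun. Math. Phys. 41 33}

[18] Griffiths R B, Hurst C A and Sherman S, 1970 \textit{J. Math. Phys. 11 790}

[19] Aizenman M, Duminil-Copin H and Sidoravicius V, 2015 \textit{Commun. Math. Phys. 334 719}

[20] Duminil-Copin H and Tassion V, 2016 \textit{Commun. Math. Phys. 343 725}; correction, 2018 \textit{ibid. 359 821}

[21] Fr\"ohlich J, Simon B and Spencer T, 1976 \textit{Commun. Math. Phys. 50 79}

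[22] Fr\"ohlich J, Israel R, Lieb E H and Simon B, 1978 \textit{Commun. Math. Phys. 62 1}

[23] Raoufi A, 2020 \textit{Ann. Probab. 48 760}

[24] Aizenman M, 1982 \textit{Commun. Math. Phys. 86 1}

[25] Grimmett G, \textit{The Random-Cluster Model, Springer, 2006}

[26] Levin D A and Peres Y, \textit{Markov Chains and Mixing Times, 2nd edition, American Mathematical Society, 2017}

[27] Camia F, Jiang J and Newman C M, 2020 \textit{Stoch. Proc. Appl. 130 560}

[28] Aizenman M and Fern\'andez R, 1986 \textit{J. Stat. Phys. 44 393}

[29] Kos F, Poland D, Simmons-Duffin D and Vichi A, 2016 \textit{J. High Energy Phys. 08 036}

\end{document}
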